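\documentclass[11pt]{amsart}
\usepackage{geometry,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\hf}{\tfrac12}

\begin{document}
\title[The unitary dual of $U(n,2)$: a short proof]{A short proof of the classification of the unitary dual of $U(n,2)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We reprove the classification, due to Wong and Zhang, of the irreducible unitary
representations of $U(n,2)$. All Langlands parameters are treated with one product of
rank-one intertwining operators, which is evaluated on one explicit family of $K$-types
of multiplicity at most two.
\end{abstract}

\maketitle

\section{Introduction}
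To find the unitary dual of a real reductive group $G$, one must decide which Langlands
quotients carry a definite invariant Hermitian form. Parabolic induction reduces the
question to modules with real infinitesimal character \cite[Chapter XVI]{Kn86}, and only
these are considered here.

\medskip
For $G=U(n,2)$, Knapp and Speh settled $n=2$ in \cite{KS82} and the \emph{basic cases} in
\cite{KS83}. Baldoni-Silva and Knapp treated maximal parabolic subgroups in \cite{BK86}
and obtained further restrictions in \cite{BK89}. The complete answer for $n\ge3$ is due
to Wong and Zhang \cite[Corollary 4.6]{WZ24}. They cut a parameter into \emph{fundamental
data}, examine these shape by shape, and reassemble them using bottom layer $K$-types.
Their argument relies on \cite{KS82} and \cite{KS83}, on the non-unitarity theorem for
fundamental modules in \cite{W22}, and on Trapa's work \cite{T01} on
$A_{\mathfrak q}(\lambda)$-modules.

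\medskip
The proof below uses none of these results, and is shorter for three reasons. First, one
family of $K$-types (Lemma \ref{lem-test}) serves for every parameter, so no reduction to
fundamental data is needed. Second, one entry of a $2\times2$ matrix replaces the appeals
to \cite{W22} and \cite{KS82}, and it also identifies the isolated representations.
Third, a module induced from a discrete series or limit of discrete series of $U(n-1,1)$
is placed inside a principal series where the same $K$-types apply and no singularity
intervenes. Our inputs are the Langlands classification, classical facts on $U(m,1)$ and
$GL(2,\mathbb C)$, the oscillator representation, and Vogan's theorem on the weakly good
range. We do not revisit the applications in \cite[Sections 5--6]{WZ24}.

\smallskip
Several ideas come from earlier work. Evaluating the factored intertwining operator on
$K$-types near the lowest one is the method of \cite{KS83} and \cite{BK89}, and embedding
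a discrete series in a principal series for this purpose is also a standard device. In
the basic cases, our $K$-types of multiplicity one are those of \cite[Section 4.2]{WZ24}.
Our treatment of the unitary lines shortens an argument of \cite{KS83} which is sketched
there.

\medskip
Section \ref{sec-prelim} fixes the parameters, and Section \ref{sec-un1} recalls the
theory in real rank one. Section \ref{sec-un2} states and proves the classification, and
ends by translating it into the language of \cite{WZ24}.

\section{Preliminaries}\label{sec-prelim}
\subsection{Langlands parameters}\label{subsec-lang}
Let $G=U(n,2)$ with $n\ge2$, and put
\[K=U(n)\times U(2),\qquad \LL=\mathbb Z+\tfrac{n+1}2,\qquad \LL'=\LL+\hf .\]
We label an irreducible representation $V_Z$ of $U(m)$ by its infinitesimal character
$Z=\{z_1>\dots>z_m\}$, and write $\Sigma Z=\sum z_k$. Thus $Z\subset\LL$ for $m=n,n-2$,
and $Z\subset\LL'$ for $m=n-1$. The representation $V_{Z'}$ of $U(m-1)$ occurs in $V_Z$
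exactly when $z_1>z_1'>z_2>\dots>z'_{m-1}>z_m$, which we write as $Z\succ Z'$. It then
occurs once, and the complementary $U(1)$ acts on it with weight $\Sigma Z-\Sigma Z'$.

For $\gamma\in\frac12\mathbb Z$ and $\nu\in\mathbb R$, let $\chi=(\gamma,\nu)$ be the
character $(z/|z|)^{2\gamma}|z|^{2\nu}$ of $\mathbb C^\times$. Put
\[\check\chi=(\gamma,-\nu),\qquad a=\gamma+\nu,\qquad b=\gamma-\nu .\]
We call $a$ and $b$ the {\bf endpoints} of $\chi$. They are its contribution to the
infinitesimal character. Subscripts on $\chi$ pass to $\gamma,\nu,a,b$.

\begin{definition}
Let $S\subset\LL$ have $n-2$ elements. A {\bf hole} is a point of $\LL\setminus S$.
\end{definition}

The discrete series and limits of discrete series of $U(n-1,1)$ are the modules
$\sigma=\sigma(S_+,y,S_-)$, where $y\in\LL$, and $S_+\ge y\ge S_-$ are disjoint subsets of
$\LL$ with $n-1$ elements in total. The Harish-Chandra parameter is
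$(S_+\cup S_-\,|\,y)$, and the chamber places $y$ between $S_+$ and $S_-$. The limits are
those with $y\in S_+\cup S_-$.

An irreducible $(\mathfrak g,K)$-module with real infinitesimal character is either
tempered, hence unitary, or it is the unique irreducible quotient $J$ of one of the
following {\bf standard modules} $I$ (see \cite[Chapters VIII and XIV]{Kn86}):
\begin{itemize}
\item[(A)] $I(\chi_1,\chi_2;S)$, induced from $\chi_1\boxtimes\chi_2\boxtimes V_S$ on
$\mathbb C^\times\times\mathbb C^\times\times U(n-2)$. Here $\nu_1\ge\nu_2\ge0$ and
$\nu_1>0$, and we require $\nu_2>0$ if $\gamma_2$ is a hole.
\item[(B)] $I(\chi;\sigma)$, induced from $\chi\boxtimes\sigma$ on
$\mathbb C^\times\times U(n-1,1)$, with $\nu>0$.
\end{itemize}
Complex conjugation of matrices negates $\gamma$, $\gamma_i$, $y$ and $S$, replaces
$S_\pm$ by $-S_\mp$, and preserves unitarity. We refer to this symmetry as
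{\bf conjugation}.

The Hermitian dual $\check I$ of $I$ is obtained by replacing each $\chi$ by $\check\chi$.
The module $J$ is Hermitian, occurs once in $I$, and is the unique irreducible submodule
of $\check I$ \cite[Chapter XVI]{Kn86}. So a nonzero homomorphism $I\to\check I$ has image
$J$, and defines a multiple of the invariant Hermitian form on $J$. We use this in the
following form.
\begin{itemize}
\item[(H)] Suppose that $\Omega:I\to\check I$ is a homomorphism which, in the compact
picture, is $1$ on some $K$-type of multiplicity one. Then $\Omega$ is self-adjoint, its
image is $J$, and $J$ is unitary if and only if $\Omega\ge0$.
\end{itemize}

\subsection{The good range}
Cohomological induction enters only through the next statement.

\begin{lemma}[Vogan]\label{lem-good}
Let $J$ be of type {\rm(A)} or {\rm(B)}, and let $x$ be an element of $S$ or of
$S_+\cup S_-$ different from the $\gamma$'s and from $y$. Suppose that $x$ is $\ge$
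(resp.\ $\le$) all other coordinates of the infinitesimal character. Let $J'$ be the
module of $U(n-1,2)$ obtained by deleting $x$ and translating the rest of the parameter
by $\frac12$ (resp.\ $-\frac12$). If $J'$ is unitary, then so is $J$. If the inequalities
are strict, the converse holds.
\end{lemma}
\begin{proof}
By \cite[Sections 6.5--6.6]{V81}, $J$ is the lowest $K$-type constituent of the module
cohomologically induced from $U(1,0)\times U(n-1,2)$ by a character tensored with $J'$.
The hypothesis says that this induction is in the weakly good range, and in the good
range if the inequalities are strict. In the weakly good range, induction takes
irreducible modules to irreducible modules or zero, and preserves unitarity. In the good
range it also preserves non-unitarity. See \cite[Theorems 1.2 and 1.3]{V84}.
\end{proof}
All our conditions are invariant under simultaneous translation of the parameter and of
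$\LL$, so we suppress these translations.

\section{Unitary dual of $U(n-1,1)$}\label{sec-un1}
\subsection{Intertwining operators}
Let $\pi(\chi;S)$ be the principal series of $U(n-1,1)$ induced from $\chi\boxtimes V_S$,
with $\nu\ge0$. Its $K$-types have multiplicity one. They are the pairs $(Z\,|\,u)$ with
$Z\succ S$ and $u=2\gamma+\Sigma S-\Sigma Z$, and we label them by $Z$. For $\xi\in\LL'$,
one of them is
\[Z(\xi)=\{x+\hf : x\in S,\ x>\xi\}\cup\{\xi\}\cup\{x-\hf: x\in S,\ x<\xi\}.\]
When $\xi$ moves up across a point of $S$, the set $Z(\xi)$ does not change. When $\xi$
moves up across a hole $c$, one entry moves from $c-\frac12$ to $c+\frac12$.

Let $\gamma^\flat$ be the largest point of $\LL'$ not exceeding $\gamma$. For a hole $c$,
put
\[f_\chi(c)=\frac{|c-\gamma|-\nu}{|c-\gamma|+\nu},\]
with $f_\chi(\gamma)=-1$ even if $\nu=0$. Let $\beta_\chi(Z)=\prod_k\prod_c f_\chi(c)$,
where $c$ runs over the holes between the $k$-th entries of $Z$ and $Z(\gamma^\flat)$. In
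particular,
\begin{equation}\label{eq-beta}
\beta_\chi(\xi):=\beta_\chi(Z(\xi))
=\prod_{c\text{ a hole between }\xi\text{ and }\gamma^\flat}f_\chi(c).
\end{equation}
The following formula is classical.

\begin{lemma}\label{lem-B}
The operator acting on each $K$-type $Z$ by $\beta_\chi(Z)$ intertwines $\pi(\chi;S)$
with $\pi(\check\chi;S)$.
\end{lemma}
\begin{proof}
By \cite{BOO96}, an element $Y\in\mathfrak p$ acts in the compact picture by
$2\nu\,\omega_Y+\frac12[D,\omega_Y]$. Here $\omega_Y$ is multiplication by a function
which is independent of $\nu$ and equivariant in $Y$, and $D=2C-\frac12R^2$. The operator
$C$ is the Casimir of $U(n-1)\times U(1)$ for the trace form, and $R$ is right
differentiation by $\mathrm{diag}(1,-1)$ on the hyperbolic plane. Up to additive
constants, $D$ acts on $(Z\,|\,u)$ by $2(\sum z_k^2+u^2)-2(\gamma-u)^2$, that is, by
$2\sum(z_k-\gamma)^2$.

Now $\omega_Y$ only connects pairs $Z,Z'$ where $Z'$ comes from $Z$ by moving one entry
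from $c-\frac12$ to $c+\frac12$, for a hole $c$. For such a pair, the intertwining
relation in either direction reads $(c-b)\beta(Z')=(c-a)\beta(Z)$. The function
$\beta_\chi$ satisfies it.
\end{proof}

If $\nu>0$, then $f_\chi(c)<0$ exactly when $c\in(b,a)$. By \eqref{eq-beta} and the
rank-one version of (H), we recover the unitary dual.

\begin{corollary}\label{cor-un1}
For $\nu>0$, the Langlands quotient of $\pi(\chi;S)$ is unitary if and only if $(b,a)$
contains no hole.
\end{corollary}

\subsection{Discrete series}
We quote one fact from Kraljevi\'c's description of the composition series.

\begin{lemma}[\cite{Kr73}]\label{lem-ds}
Let $\sigma=\sigma(S_+,y,S_-)$ with $S_-\neq\emptyset$. Put $x=\max S_-$ and
$S=(S_+\cup S_-)\setminus\{x\}$, and let $\chi$ have endpoints $a=y$ and $b=x$. Then
$\sigma$ is a submodule of $\pi(\chi;S)$, with lowest $K$-type $Z(x-\frac12)$.
\end{lemma}
This submodule is visible in the proof of Lemma \ref{lem-B}: the coefficient $c-b$ for
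moving an entry up across the hole $c$ vanishes at $c=x$. Note also that
$Z(x-\frac12)=(S_++\frac12)\cup(S_--\frac12)$, as Blattner's formula predicts.

\section{Unitary dual of $U(n,2)$}\label{sec-un2}
\subsection{The classification}
Given $\chi_1$ and $\chi_2$, put $d=|\gamma_1-\gamma_2|$ and $s_\pm=\nu_1\pm\nu_2$.
Consider the condition
\begin{equation}\tag{$*$}\label{eq-star}
s_--d\text{ is a positive integer, or }(s_--d,\ s_+-d)\text{ contains no positive integer.}
\end{equation}

\begin{theorem}\label{thm-A}
A module $J(\chi_1,\chi_2;S)$ of type {\rm(A)} is unitary if and only if one of the
following holds:
\begin{itemize}
\item[(a)] neither $(b_1,a_1)$ nor $(b_2,a_2)$ contains a hole, and \eqref{eq-star} holds;
\item[(b)] $b_1<b_2<a_2<a_1$, the interval $(b_1,a_1)$ contains a hole, and each hole $c$
in it satisfies $c=a_2=a_1-1$ or $c=b_2=b_1+1$;
\item[(c)] $\gamma_1=\gamma_2$ is a hole, and $\nu_1+\nu_2\le1$.
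\end{itemize}
\end{theorem}

\begin{theorem}\label{thm-B}
A module $J(\chi;\sigma(S_+,y,S_-))$ of type {\rm(B)} is unitary if and only if
\[\LL\cap(b,a)\subset S_+\ \text{ when }\gamma>y,\qquad
\LL\cap(b,a)\subset S_-\ \text{ when }\gamma<y,\qquad
\nu\le1\ \text{ when }\gamma=y.\]
\end{theorem}

\begin{example}
The spherical modules of $U(9,2)$ have $S=\{3,2,\dots,-3\}$ and $\gamma_1=\gamma_2=0$, so
the holes nearest to $0$ are $\pm4$. Part {\rm(a)} of Theorem \ref{thm-A} gives a row of
triangles and the lines $\nu_1-\nu_2=1,2,3$ in the region $\nu_1\le4$. Part {\rm(b)}
gives the point $(5,4)$, which is the trivial representation.
\end{example}

\subsection{The intertwining operator}
Take orthonormal bases $e_1,\dots,e_n$ of $\mathbb C^n$ and $e_1',e_2'$ of $\mathbb C^2$.
Let the $k$-th factor $\mathbb C^\times$ act on the plane spanned by $e_k$ and $e_k'$. Let
$U(n-1)$ fix $e_1$, and let $U(n-2)$ fix $e_1$ and $e_2$. For a $K$-type $\tau$, the space
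\[H_\tau=\mathrm{Hom}_{U(n-2)}(V_S,\tau)\]
is a unitary representation of the diagonal $U(2)$. By Frobenius reciprocity and the
inner product, we identify the multiplicity space of $\tau$ in $I(\chi_1,\chi_2;S)$ with
the weight space of weight $(2\gamma_1,2\gamma_2)$ in $H_\tau$. Let $w\in U(2)$ be the
transposition matrix. We use two kinds of self-adjoint operators.

\smallskip
First, $H_\tau$ splits orthogonally according to the $U(n-1)$-type $Z\succ S$. Let $B_k$
act on the summand $Z$ by $\beta_{\chi_k}(Z)$. By Lemma \ref{lem-B} and induction in
stages, $B_k$ intertwines $I(\chi',\chi_k;S)$ with $I(\chi',\check\chi_k;S)$ for any
$\chi'$. We abbreviate $\beta_{\chi_k}$ and $f_{\chi_k}$ to $\beta_k$ and $f_k$.

\smallskip
Second, the weight spaces $(2\gamma_1,2\gamma_2)$ and $(2\gamma_2,2\gamma_1)$ split
orthogonally according to the $U(2)$-type. That type has dimension $2(d+t)+1$ for an
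integer $t\ge0$. Let $A(s)$ act on the summand $t$ by
\[\alpha_t(s)=\prod_{k=1}^t\frac{s-d-k}{s+d+k}.\]
Then $wA(\nu_1-\nu_2)$ is the standard intertwining operator of $GL(2,\mathbb C)$,
normalized on the summand $t=0$ \cite[Section III.3]{D75}. It maps $I(\chi_1,\chi_2;S)$
to $I(\chi_2,\chi_1;S)$.

\smallskip
Omitting $S$, we therefore have homomorphisms
\[I(\chi_1,\chi_2)\xrightarrow{wA(s_-)}I(\chi_2,\chi_1)\xrightarrow{B_1}
I(\chi_2,\check\chi_1)\xrightarrow{wA(s_+)}I(\check\chi_1,\chi_2)\xrightarrow{B_2}
I(\check\chi_1,\check\chi_2).\]
Since $w$ commutes with $A(s)$, the composites of the first three and of all four are
\[T=A(s_+)\,wB_1w\,A(s_-)\qquad\text{and}\qquad\Omega=B_2T .\]
They are defined whenever $\nu_1,\nu_2\ge0$ and $s_-+d\ge0$.

\subsection{A family of $K$-types}
From now on, $\{i,j\}=\{1,2\}$ with $\gamma_i\ge\gamma_j$.

\begin{lemma}\label{lem-test}
Let $\eta\le\xi$ be points of $\LL'$ with $h$ holes between them, and let $t\ge0$ be an
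integer with $h\le2(d+t)$. There is a $K$-type $\tau(\xi,\eta,t)$ of
$I(\chi_1,\chi_2;S)$ with the following properties.
\begin{itemize}
\item[(a)] If $t=0$, it has multiplicity one, and $\Omega=\beta_i(\xi)\beta_j(\eta)$ on
it. If moreover $i=1$, its multiplicity space lies in the summand $Z(\eta)$, and
$T=\beta_1(\xi)$ on it.
\item[(b)] If $\xi=\eta$, it has multiplicity one, its multiplicity space lies in the
summand $t$, and $\Omega=\beta_1(\xi)\beta_2(\xi)\alpha_t(s_+)\alpha_t(s_-)$ on it.
\item[(c)] Let $p$ be the least hole $\ge\gamma_1$, and suppose that
$\gamma_1\le\gamma_2\le p$ and $\nu_1>0$. Then $\tau(p+\frac12,p-\frac12,1)$ has
multiplicity two. In a suitable orthonormal basis, $B_2=\mathrm{diag}(1,f_2(p))$ and
\[\Omega_{11}=\frac{(2d+1)(p-b_1)-(b_2-b_1)(a_2-b_1)(a_1-p)}{(p-b_1)(s_++d+1)(s_-+d+1)}.\]
\end{itemize}
\end{lemma}
\begin{proof}
With $x$ running over $S$, consider the $U(n)$-type
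\[\mu=\{x+1:x>\xi\}\cup\{\xi+\hf\}\cup\{x:\eta<x<\xi\}\cup\{\eta-\hf\}\cup\{x-1:x<\eta\}.\]
The interlacing conditions $\mu\succ Z\succ S$ say exactly that
$Z(\eta)\le Z\le Z(\xi)$ entry by entry. So the $U(2)$-module
$E=\mathrm{Hom}_{U(n-2)}(V_S,V_\mu)$ has an orthonormal basis $v_Z$ indexed by these $Z$,
where $v_Z$ has weight $(\Sigma\mu-\Sigma Z,\ \Sigma Z-\Sigma S)$. Since
$\Sigma Z(\xi)-\Sigma Z(\eta)=h$, the vectors $v_{Z(\eta)}$ and $v_{Z(\xi)}$ span the
highest and lowest weight spaces of $E$, and they lie in a constituent of dimension
$h+1$. In particular, $w$ exchanges these two lines.

Let $F$ be the irreducible representation of $U(2)$ for which $E\otimes F$ has highest
weight $(2\gamma_i+t,\,2\gamma_j-t)$. It exists, and has dimension $2(d+t)-h+1$. Put
$\tau(\xi,\eta,t)=V_\mu\boxtimes F$, so that $H_\tau=E\otimes F$.

\smallskip
(a) The multiplicity space is the highest weight line of $H_\tau$ if $i=1$, and the
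lowest weight line if $i=2$. These lines lie in the summands $Z(\eta)$ and $Z(\xi)$
respectively. They are exchanged by $w$, and $A(s)=1$ on them.

\smallskip
(b) Here $E$ is one-dimensional, so $H_\tau$ is irreducible of dimension $2(d+t)+1$.

\smallskip
(c) Here $\dim E=2$ and $\dim F=2d+2$. Let $u_0,u_1$ be unit vectors of lowest and next
lowest weight in $F$. The multiplicity space has the basis $v_{Z(\eta)}\otimes u_0$,
$v_{Z(\xi)}\otimes u_1$. By \eqref{eq-beta}, $\beta_k(\eta)=1$ and
$\beta_k(\xi)=f_k(p)$. Hence $B_2=\mathrm{diag}(1,f_2(p))$ and
$wB_1w=\mathrm{diag}(f_1(p),1)$.

The summand $t=1$ is spanned by the image of $v_{Z(\xi)}\otimes u_0$ under the raising
operator. After adjusting phases, this vector is $(1,\sqrt{2d+1})$. So
\[A(s)=\frac1{s+d+1}\begin{pmatrix}s+d&-\sqrt{2d+1}\\-\sqrt{2d+1}&s-d\end{pmatrix}.\]
The numerator of $\Omega_{11}$ is therefore $(s_++d)(s_-+d)f_1(p)+2d+1$. Now substitute
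$s_++d=a_2-b_1$, $s_-+d=b_2-b_1$ and $f_1(p)=(p-a_1)/(p-b_1)$.
\end{proof}

The next count ensures that the $K$-types we need exist.

\begin{lemma}\label{lem-count}
Let $g<\gamma$ lie in $\frac12\mathbb Z$, and let $c$ be the hole nearest to $\gamma$
(the smaller one, if there are two). Then $[g,c]$ contains at most $2(\gamma-g)$ holes.
Moreover, $\beta_\chi(\xi)=f_\chi(c)$ for one of $\xi=c\pm\frac12$.
\end{lemma}
\begin{proof}
If $c\le\gamma$, these holes lie in $[g,\gamma]$. If $c>\gamma$, then neither $\gamma$
nor $\gamma-\frac12$ is a hole, so all of them except $c$ lie in $[g,\gamma-1]$. In both
cases there are at most $\lfloor\gamma-g\rfloor+1\le2(\gamma-g)$. The last statement
follows from \eqref{eq-beta}.
\end{proof}

\subsection{Unitary dual for type (A)}
We prove Theorem \ref{thm-A}. The holes between $\gamma_j^\flat$ and $\gamma_i^\flat$ lie
in $[\gamma_j,\gamma_i)$, so there are at most $\lceil d\rceil\le2d$ of them. Thus
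$\tau(\gamma_i^\flat,\gamma_j^\flat,0)$ exists, and $\Omega=1$ on it. By (H), $\Omega$ is
self-adjoint, and $J$ is unitary if and only if $\Omega\ge0$.

\begin{proof}[Proof of necessity]
Assume that $\Omega\ge0$.

\medskip
\noindent{\bf Case I: $d>0$ and $[\gamma_j,\gamma_i]$ contains a hole.}
Apply Lemma \ref{lem-count} with $g=\gamma_j$ and $\gamma=\gamma_i$. We have
$c\ge\gamma_j$, so $\tau(\xi,\gamma_j^\flat,0)$ exists, and $\Omega=f_i(c)$ on it. Hence
$(b_i,a_i)$ contains no hole. By conjugation, neither does $(b_j,a_j)$. As there is a
hole in $[\gamma_j,\gamma_i]$, it follows that $s_+\le d$. So (a) holds.

\medskip
\noindent{\bf Case II: $d=0$, or $[\gamma_j,\gamma_i]$ contains no hole.}
Let $p$ be the least hole $\ge\gamma_j$. Either $\gamma_1=\gamma_2=p$, or
$\gamma_1,\gamma_2<p$. Lemma \ref{lem-test}(b) with $\xi=p-\frac12$ gives
$\alpha_t(s_+)\alpha_t(s_-)\ge0$ for all $t$. This implies \eqref{eq-star}, since
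otherwise the product is negative for the least positive integer $t$ in
$(s_--d,\,s_+-d)$.

\smallskip
\noindent\emph{Claim. If $\max(a_1,a_2)>p$ and {\rm(c)} fails, then
$\gamma_1\le\gamma_2$, $a_2=p$ and $a_1=p+1$.}

\smallskip
The $K$-type $\tau(p+\frac12,p+\frac12,0)$ gives $f_1(p)f_2(p)\ge0$, so $a_1,a_2\ge p$.
If $d>0$, then $\tau(p+\frac12,p-\frac12,0)$ gives $f_i(p)\ge0$. In that event
$a_i=p<a_j$, so $\nu_j>\nu_i$ and $j=1$. Whatever $d$ is, we obtain
\[\gamma_1\le\gamma_2,\qquad a_1\ge a_2\ge p,\qquad a_1>p.\]
Now $s_--d=a_1-a_2$ and $s_+-d=a_1-b_2$. The second number exceeds $1$. Indeed, if
$\gamma_2<p$ then $b_2\le2\gamma_2-p\le p-1$, and if $\gamma_2=p$ this is the failure of
(c). So \eqref{eq-star} forces $a_1-a_2\ge1$. Therefore
\[b_2-b_1\ge2d+1,\qquad a_2-b_1\ge p-b_1>0,\qquad a_1-p\ge1 .\]
Since $\Omega_{11}\ge0$ in Lemma \ref{lem-test}(c), all three are equalities. This proves
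the Claim.

\smallskip
If $\gamma_1=\gamma_2=p$, then $a_2>p$ by the definition of type (A), so the Claim shows
that (c) holds. Otherwise $q<\gamma_1,\gamma_2<p$ for consecutive holes $q$ and $p$. If
all four endpoints lie in $[q,p]$, then (a) holds. If not, we may assume by conjugation
that $\max(a_1,a_2)>p$. The Claim gives $b_1<b_2<a_2=p=a_1-1$. Either $b_1\ge q$, or the
conjugate of the Claim gives $b_2=q=b_1+1$. In both cases (b) holds.
\end{proof}

\begin{proof}[Proof of sufficiency]
Recall that a continuous family of Hermitian matrices of constant rank has constant
signature.

\medskip
\noindent{\bf Condition (a).}
Here $\gamma_1$ and $\gamma_2$ are not holes, and $B_1,B_2\ge0$. If $\nu_2=0$, then
$B_2=1$ and $s_+=s_-$, so
\begin{equation}\label{eq-axis}
\Omega=A(s_-)\,wB_1w\,A(s_-)\ge0 .
\end{equation}
If $\nu_2>0$, move along the path $(\nu_1-r,\nu_2-r)$ for $0<r\le\nu_2$. On this path
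$s_-$ is constant, the closed intervals $[b_k,a_k]$ contain no hole, and $B_1,B_2>0$. At
$r=\nu_2$, formula \eqref{eq-axis} shows that $\Omega\ge0$ and that $\Omega$ has the same
rank as $A(s_-)$ on each multiplicity space. It suffices to show that the rank is also
that of $A(s_-)$ for $0<r<\nu_2$, since we may then let $r\to0$.

Fix such a point of the path. There is nothing to prove unless $A(s_+)$ has a kernel,
that is, unless $m=s_+-d$ is a positive integer. Then \eqref{eq-star} for the original
point shows that $s_--d$ is a positive integer, and it is less than $m$. So the endpoints
satisfy $b_1<b_2<a_2<a_1$ and are congruent modulo $\mathbb Z$.

Let $N\subset I(\chi_2,\check\chi_1)$ be the kernel of $wA(s_+)$. For $GL(2,\mathbb C)$,
the kernel is the sum of the $U(2)$-types with $t\ge m$, and it is isomorphic to the
principal series with characters $z^{a_2}\bar z^{-a_1}$ and $z^{b_1}\bar z^{-b_2}$
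\cite[Theorem 6.2]{JL70}. So $N$ has the same composition factors as the standard module
of type (A) with intervals $[a_2,a_1]$ and $[b_1,b_2]$. These intervals are disjoint and
contain no hole. Hence all four factors of its operator $\Omega$ are invertible, and $N$
is irreducible by (H).

For any $\xi$, the $K$-type $\tau(\xi,\xi,m)$ occurs in $N$. It does not occur in the
image of $B_1wA(s_-)$, because $\alpha_m(s_-)=0$. So that image meets $N$ trivially, and
the rank is as required.

\medskip
\noindent{\bf Condition (b).}
By conjugation, assume that $p=a_2=a_1-1$ is a hole. Then all four endpoints lie in
$\LL$, and $\gamma_1\le\gamma_2$. By Lemma \ref{lem-good}, we may delete the elements of
$S$ outside $(b_1,a_1)$. Then $S=\LL\cap(q,p)$, where $q=b_2$ if $b_2$ is a hole, and
$q=b_1$ otherwise. Put $\ell=\frac{p+q}2$. The $K$-type
$\tau_0=\tau(p-\frac12,p-\frac12,0)$ occurs in $J$. It has $\mu=\LL\cap[q,p]$, so its
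highest weight is $(\ell,\dots,\ell\,|\,2\gamma_2-\ell,\,2\gamma_1-\ell)$.

Let $\mathfrak p^+=\mathbb C^n\otimes(\mathbb C^2)^*$. The constituents of
$\mathfrak p^+\otimes\tau_0$ are $\tau(p+\frac12,p-\frac12,t)$ for $t=1$, and also for
$t=0$ if $d>0$. The operator $\Omega$ vanishes on both. For $t=0$ it equals $f_2(p)=0$.
For $t=1$ it is self-adjoint, its second row is zero, and $\Omega_{11}=0$. So
$\mathfrak p^+\tau_0=0$ in $J$, and $J$ is the irreducible highest weight module
determined by $\tau_0$.

If $q=b_2$, then $\tau_0=\det^\ell$, so $J=\det^\ell$. If $q=b_1$, then
$\tau_0\otimes\det^{-\ell}$ has highest weight $(0,\dots,0\,|\,2d+1,1)$. This $K$-type
appears in the Fock model $\mathbb C[X_1,\dots,X_n,Y_1,Y_2]$ of the oscillator
representation \cite{KaV78}, as the polynomials of degree $2d$ in $Y_1,Y_2$. These are
killed by $\mathfrak p^+$, which acts by the operators $\partial_{X_k}\partial_{Y_l}$. So
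$J\otimes\det^{-\ell}$ is a summand of the oscillator representation. In both cases $J$
is unitary.

\medskip
\noindent{\bf Condition (c).}
All four factors of $\Omega$ are invertible at $(r\nu_1,r\nu_2)$ for $0\le r<1$. At $r=0$
we have $B_1=B_2$ and $B_1^2=1$. Also $A(0)=(-1)^t$ agrees with $(-1)^{2\gamma_1}w$ on
the multiplicity space. Hence $\Omega=B_2B_1=1$ at $r=0$, and $\Omega\ge0$ at $r=1$.
\end{proof}

\subsection{Unitary dual for type (B)}
\begin{proof}[Proof of Theorem \ref{thm-B}]
By conjugation, assume that $\gamma\ge y$, and that $y\notin S_-$ if $\gamma=y$. By Lemma
\ref{lem-good}, adjoining a very negative element to $S_-$ does not affect unitarity. It
does not affect the stated conditions either, so assume that $S_-\ne\emptyset$.

Take $x$ and $S$ as in Lemma \ref{lem-ds}. Let $\chi_2$ have endpoints $a_2=y$ and
$b_2=x$, and put $\chi_1=\chi$. Then $I(\chi;\sigma)\subset I(\chi_1,\chi_2;S)$. The point
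$x$ is a hole, and so is every point of $\LL\cap[x,y)$. For $\gamma>y$, the condition in
the theorem says precisely that $(b,a)$ contains no hole. We have $\gamma_1\ge\gamma_2$
and
\begin{equation}\label{eq-num}
2d=(y-x)+2(\gamma-y),\qquad s_-+d\ge\nu,\qquad s_--d\le s_+-d=y-b .
\end{equation}
In particular, $T$ is defined for all $\nu\ge0$.

Put $\eta=x-\frac12$. By Lemmas \ref{lem-ds} and \ref{lem-test}(a), each $K$-type
$\tau(\xi,\eta,0)$ occurs once in $I(\chi;\sigma)$, and $T=\beta_1(\xi)$ on it. We may
take $\xi=\gamma^\flat$, since $[x,\gamma)$ contains at most
$\lceil\gamma-x\rceil\le2d$ holes. On this $K$-type $T=1$. For generic $\nu$, both
$I(\chi;\sigma)$ and $I(\check\chi;\sigma)$ are irreducible \cite{SV80}, hence generated
by this $K$-type. So $T$ maps $I(\chi;\sigma)$ to $I(\check\chi;\sigma)$ for generic
$\nu$, and for all $\nu$ by continuity. Thus (H) applies to $T$, with the inner product
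coming from the unitary structure of $\sigma$.

\medskip
\noindent{\bf Necessity.}
Suppose that $\gamma>y$, and apply Lemma \ref{lem-count} with $g=y$. We have $c\ge x$,
and $[x,c]$ contains at most $(y-x)+2(\gamma-y)=2d$ holes. So $\tau(\xi,\eta,0)$ exists,
and $T=f_1(c)$ on it. If $J$ is unitary, then $(b,a)$ therefore contains no hole.

Suppose that $\gamma=y$. Then $x<y$, so $\tau(y-\frac32,\eta,0)$ exists. On it
$T=f_1(y-1)=\frac{1-\nu}{1+\nu}$, and unitarity forces $\nu\le1$.

\medskip
\noindent{\bf Sufficiency.}
First let $\gamma=y\notin S_+$ and $\nu\le1$. Lemma \ref{lem-good} allows us to delete all
of $S_+\cup S_-$. What remains is the Langlands quotient of $\pi(\chi;\{y\})$ for
$U(1,2)\cong U(2,1)$, which is unitary by Corollary \ref{cor-un1}.

In all other cases $(b,a)$ contains no hole. One of $y-1$ and $y$ is a hole smaller than
$\gamma$, so $b\ge y-1$. Replace $\nu$ by any $\nu'\in[0,\nu)$. Then $B_1$ is invertible,
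and $s_\pm-d<1$ by \eqref{eq-num}, so $T$ is invertible. At $\nu'=0$ we have $B_1=1$ and
$T=A(\nu_2)A(-\nu_2)=1$. Hence $T>0$ on $I(\chi;\sigma)$ for $\nu'<\nu$, and $T\ge0$ at
$\nu$.
\end{proof}

\subsection{Fundamental data}
The classification is now complete, and we restate it as in \cite{WZ24}. The
combinatorial $\theta$-stable datum of $J$ has as contents the elements of $S$ (or of
$S_+\cup S_-$, together with $y$) and each $\gamma$ taken twice. Cutting it wherever two
consecutive contents differ by more than $1$ gives the fundamental data $\mathcal F_k$.
Up to translation, each of these is a parameter for a smaller unitary group.

\begin{corollary}[{Wong--Zhang \cite[Corollary 4.6]{WZ24}}]
An irreducible $(\mathfrak g,K)$-module of $U(n,2)$ with real infinitesimal character is
unitary if and only if each of its fundamental data $\mathcal F_k$ defines a unitary
module. The non-tempered unitary fundamental data are those given by Corollary
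\ref{cor-un1} and Theorems \ref{thm-A} and \ref{thm-B}.
\end{corollary}
\begin{proof}
For tempered modules there is nothing to prove. In type (A), the conditions of Theorem
\ref{thm-A} depend on $S$ only through the first hole on either side of each of
$\gamma_1$ and $\gamma_2$. The elements of $S$ between $\gamma_1$ and its two holes
belong to the datum of $\gamma_1$, and likewise for $\gamma_2$. This settles the case
where $\gamma_1$ and $\gamma_2$ lie in the same datum. If they lie in different data, we
are in Case I. There the criterion is that of Corollary \ref{cor-un1} for each datum
separately.

In type (B), if $\LL\cap(b,a)$ is contained in $S_+$ or $S_-$, then it lies in the datum
of $\gamma$. So the condition of Theorem \ref{thm-B} depends only on that datum. When
that datum has real rank one, the condition is the one in Corollary \ref{cor-un1}.
\end{proof}

\begin{remark}
The lists in \cite[Section 4]{WZ24} correspond to ours as follows.
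\begin{itemize}
\item Their Case {\rm(i)} is type {\rm(A)} with $S=\LL\cap(-\frac{n-1}2,\frac{n-1}2)$ and
$|\gamma_1|,|\gamma_2|<\frac{n-1}2$. The absence of holes defines the fundamental
rectangle, \eqref{eq-star} gives the triangles and lines, and Theorem \ref{thm-A}{\rm(b)}
gives the isolated points.
\item Sub-cases III and IV of their Case {\rm(ii)} are Theorem \ref{thm-B} with
$\gamma>y$, and with $y\in S_-$ and $y\in S_+$ respectively. Sub-case V is Theorem
\ref{thm-A}{\rm(c)}, together with Theorem \ref{thm-B} for $\gamma=y\in S_+\cup S_-$.
\item Their Case {\rm(iii)} is Theorem \ref{thm-B} with $y\notin S_+\cup S_-$.
\end{itemize}
There is one more fundamental configuration, namely $\{\gamma_1,\gamma_2\}=\{c\pm\frac12\}$
for a hole $c$. It is not of the form displayed in \cite[Section 4.2]{WZ24}. By Theorem
\ref{thm-A}, it is unitary exactly when $\nu_1,\nu_2\le\frac12$.
\end{remark}

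\end{document}
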